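\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title{An elementary construction of pseudoconvex domains with finite-dimensional Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an explicit pseudoconvex domain in $\C^2$ whose Bergman space is spanned by one rational function without zeros. From it we obtain pseudoconvex domains in $\C^n$, $n\ge3$, whose Bergman spaces have any prescribed positive finite dimension. This is a short, self-contained proof of Yuan's theorems disproving Wiegerinck's conjecture. It does not use the Forstneri\v{c}--Wold embedding theorem.
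\end{abstract}

\section{Introduction}
The Bergman space of an open set $U\subset\C^n$ is
\[
 A^2(U)=\OO(U)\cap L^2(U,dV),
\]
where $dV$ is Lebesgue measure. Its dimension is infinite for bounded domains and zero for $\C^n$.

Wiegerinck \cite{W} showed that no other dimension occurs in the plane, whereas every positive integer occurs for some non-pseudoconvex domain in $\C^2$. The assertion that the planar alternative persists for pseudoconvex domains came to be called Wiegerinck's conjecture; see \cite{JP}. It holds for Reinhardt domains \cite{E}, for balanced domains in $\C^2$ \cite{PZ}, and for complete Hartogs domains over $\C$ \cite{J}. Finite-dimensional Bergman spaces also enter geometry, through the work of Huang and Li \cite{HL} on Bergman metrics of constant positive holomorphic sectional curvature.

Yuan \cite{Y} recently disproved the conjecture in every dimension $n\ge2$. Yuan's examples are first built as abstract Stein manifolds: a flat annulus bundle over a punctured elliptic curve, an analogue with several annuli, and products with hyperelliptic curves. They are then placed in $\C^n$ by the Runge tube theorems of Forstneri\v{c} and Wold \cite{FW}, which rest on Anders\'en--Lempert theory and give no formula for the embedding. Later, Bhat, Ganguly and Nandi \cite{BGN} found Hartogs domains with finite-dimensional spaces of $L^p$ holomorphic functions for $p>2$, by a method that does not extend to $p=2$.

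\medskip

Here we prove both main theorems of \cite{Y}, in slightly more precise form. Apart from basic analysis, the only results we quote are classical properties of the Weierstrass functions $\wp$ and $\zeta$.

\begin{theorem}\label{thm:two}
There are a cubic polynomial $p$ and a pseudoconvex domain $\Omega\subset\C^2$, disjoint from the curve $w^2=p(x)$, such that
\[
 A^2(\Omega)=\C f_0,\qquad f_0(x,w)=\frac1{p(x)-w^2}.
\]
\end{theorem}

\begin{theorem}\label{thm:n}
Let $n\ge3$ and $d\ge1$. There are a pseudoconvex domain $\Omega_{n,d}\subset\C^n$ and a holomorphic function $f$ on it, without zeros, such that $f,z_1f,\dots,z_1^{d-1}f$ is a basis of $A^2(\Omega_{n,d})$. In particular, $\dim A^2(\Omega_{n,d})=d$.
\end{theorem}

The domain $\Omega$ is the image of the slab $|\Rea s|<1$, with some curves removed, under
\[
 (t,s)\longmapsto\Bigl(\wp(t),\ \wp'(t)\tanh\bigl(s+\sqrt2\,(\zeta(t)-\pi t)\bigr)\Bigr).
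\]
This map is even and has three independent periods. The slab modulo the periods is a flat annulus bundle over an elliptic curve. Instead of embedding the bundle, we divide it by $\pm1$, and the formula realizes a dense open part of the quotient in $\C^2$. Theorem~\ref{thm:n} follows by adding one variable at a time with the map $(x,Z)\mapsto(x,\sqrt{x^{2d+1}-1}\,Z)$.

Several ingredients are not new. From \cite{Y} we take the function $\zeta(t)-\pi t$, the use of an annulus bundle with irrational rotation together with removable singularities and Liouville's theorem, and the idea of multiplying by the curve $y^2=x^{2d+1}-1$. Triply periodic functions of two variables go back to Cousin \cite{C}, and pseudoconvex slabs without nonconstant holomorphic functions to Grauert \cite{G}. Division by $\pm1$ is Kummer's construction, and descent through the elliptic involution is familiar for flat connections; see, for example, \cite{L}. Lemma~\ref{lem:FB} is a case of the Fatou--Bieberbach construction, proved as in \cite[Section~9]{RR}. Our contribution is that the two maps above can replace the embedding theorems. They also make the construction with several annuli unnecessary.

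The question in \cite{Y} of whether finite dimensions $d\ge2$ occur for pseudoconvex domains in $\C^2$ is not addressed here.

\section{The example in $\C^2$}
An open subset of $\C^n$ is pseudoconvex if it has a continuous plurisubharmonic exhaustion function. This property is invariant under biholomorphisms.

\subsection{The domain}
Let $\wp$ and $\zeta$ be the Weierstrass functions of the lattice $\Lambda=\Z+i\Z$. We use the following facts \cite[Chapter~7, Section~3]{A}.
\begin{itemize}
\item The function $\wp$ maps $\C\setminus\Lambda$ onto $\C$, and its fibers are the sets $\pm t+\Lambda$. It satisfies $(\wp')^2=p(\wp)$ for a cubic polynomial $p$, and the zero set of $\wp'$ is $\frac12\Lambda\setminus\Lambda$.
\item The function $\zeta$ is odd and holomorphic off $\Lambda$. The differences $\eta_1=\zeta(t+1)-\zeta(t)$ and $\eta_2=\zeta(t+i)-\zeta(t)$ are constants, and $i\eta_1-\eta_2=2\pi i$ (Legendre's relation).
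\end{itemize}
Since $i\Lambda=\Lambda$, we have $\zeta(it)=-i\zeta(t)$. Hence $\eta_2=-i\eta_1$ and $\eta_1=\pi$. The odd function $H(t)=\sqrt2\,(\zeta(t)-\pi t)$ therefore satisfies
\begin{equation}\label{eq:H}
 H(t+1)=H(t),\qquad H(t+i)=H(t)-2\sqrt2\,\pi i.
\end{equation}
Put
\begin{align*}
 N&=\{(t,s)\in\C^2:\ t\notin\tfrac12\Lambda,\ \cosh(s+H(t))\ne0\},\\
 W&=\{(x,w)\in\C^2:\ p(x)\ne0,\ w^2\ne p(x)\},\\
 \Gamma&=\Z\,(1,0)+\Z\,(i,2\sqrt2\,\pi i)+\Z\,(0,\pi i),
\end{align*}
and define on $N$ the holomorphic map
\[
 (x,w)=\Phi(t,s)=\bigl(\wp(t),\ \wp'(t)\tanh(s+H(t))\bigr).
\]

\begin{lemma}\label{lem:Phi}
The map $\Phi$ is a local biholomorphism of $N$ onto $W$, with Jacobian determinant $p(x)-w^2$. Each fiber is a union $\pm(t,s)+\Gamma$ of two distinct $\Gamma$-orbits.
\end{lemma}

\begin{proof}
Recall that $\tanh$ maps $\{\cosh\ne0\}$ onto $\C\setminus\{\pm1\}$ and that its fibers are cosets of $\pi i\Z$. Thus $\Phi(N)\subset W$. As $x$ does not depend on $s$, the Jacobian determinant is
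\[
 \wp'(t)^2\bigl(1-\tanh^2(s+H(t))\bigr)=p(x)-w^2\ne0.
\]
By \eqref{eq:H} and the oddness of $\wp'$, $H$ and $\tanh$, both $N$ and $\Phi$ are invariant under $\Gamma$ and under $(t,s)\mapsto(-t,-s)$.

Given $(x,w)\in W$, choose $t$ with $\wp(t)=x$. Then $t\notin\frac12\Lambda$ and $w/\wp'(t)\ne\pm1$. So there is an $s$, unique modulo $\pi i$, with $\Phi(t,s)=(x,w)$. Any other preimage can be moved, by a sign and an element of $\Gamma$, to one with first coordinate $t$. It therefore lies in $\pm(t,s)+\Gamma$. The two orbits are distinct because $2t\notin\Lambda$.
\end{proof}

Translations by $\Gamma$ do not change $\Rea s$. Hence the formula $h(\Phi(t,s))=|\Rea s|$ defines a function $h$ on $W$. It is continuous and plurisubharmonic, since $\Phi$ is a local biholomorphism. Let $S=\{(t,s)\in\C^2:|\Rea s|<1\}$ and set
\[
 \Omega=\{(x,w)\in W:h(x,w)<1\}=\Phi(S\cap N).
\]

\begin{proposition}\label{prop:psc}
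The open set $\Omega$ is pseudoconvex.
\end{proposition}

\begin{proof}
Every term of
\[
 |x|^2+|w|^2+\frac1{|p(x)(p(x)-w^2)|^2}+\frac1{1-h}
\]
is nonnegative, continuous and plurisubharmonic on $\Omega$. On a sublevel set of the sum, the first three terms confine $(x,w)$ to a compact subset of $W$, and the last keeps $h$ away from $1$. So the sum is an exhaustion function.
\end{proof}

\subsection{Its Bergman space}
We need the usual removable singularity lemma.

\begin{lemma}\label{lem:rem}
Let $Y$ be a closed smooth complex hypersurface in an open set $M\subset\C^n$. If $F\in\OO(M\setminus Y)$ is locally square integrable on $M$, then $F$ extends holomorphically to $M$.
\end{lemma}

\begin{proof}
On a small coordinate polydisc in which $Y=\{z_n=0\}$, expand $F=\sum_{k\in\Z}c_k(z')z_n^k$. By orthogonality on circles, every term is square integrable. This forces $c_k=0$ for $k<0$.
\end{proof}

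\begin{proposition}\label{prop:A2}
We have $A^2(\Omega)=\C f_0$, where $f_0=1/(p(x)-w^2)$.
\end{proposition}

\begin{proof}
The box
\[
 P=\{(t,s)\in S:\ 0\le\Rea t<1,\ \ 0\le\Ima t<1,\ \ 0\le\Ima s<\pi\}
\]
has volume $2\pi$ and meets each $\Gamma$-orbit in $S$ exactly once. For $f\in\OO(\Omega)$, let $F=(f/f_0)\circ\Phi$, a $\Gamma$-periodic holomorphic function on $S\cap N$. By Lemma~\ref{lem:Phi}, $F$ is $f\circ\Phi$ times the Jacobian determinant of $\Phi$, and $\Phi$ maps $P\cap N$ two-to-one onto $\Omega$. Since $P\setminus N$ has measure zero,
\[
 \int_P|F|^2\,dV=2\int_\Omega|f|^2\,dV.
\]
Taking $f=f_0$ gives $\int_\Omega|f_0|^2\,dV=\pi$, so $f_0\in A^2(\Omega)$.

Now let $f\in A^2(\Omega)$. By periodicity, $F$ is locally square integrable on $S$. We apply Lemma~\ref{lem:rem} twice. First, in $S\cap\{t\notin\frac12\Lambda\}$, we extend $F$ across the graphs $s=-H(t)+(k+\frac12)\pi i$, $k\in\Z$. Then we extend it across $\{t\in\frac12\Lambda\}$. The result is holomorphic and $\Gamma$-periodic on all of $S$.

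Fix $s_0$ with $|\Rea s_0|<1$. Every point $(t,s_0)$ is $\Gamma$-equivalent to a point of the compact set $\overline P\cap\{\Rea s=\Rea s_0\}\subset S$. So the entire function $F(\cdot,s_0)$ is bounded, hence constant. Thus $F$ depends only on $s$, and as a function of $s$ it has the periods $\pi i$ and $2\sqrt2\,\pi i$. These generate a dense subgroup of the imaginary axis, so $F$ is constant by the identity theorem. Therefore $f\in\C f_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
In view of Propositions~\ref{prop:psc} and~\ref{prop:A2}, it remains only to see that $\Omega$ is connected. If $U$ is a component of $\Omega$, then $\mathbf 1_Uf_0$ is a nonzero element of $A^2(\Omega)=\C f_0$. Since $f_0$ has no zeros, $U=\Omega$. \qed

\section{The examples in $\C^n$}
\subsection{A copy of $\C^m$ disjoint from its negative}

\begin{lemma}\label{lem:FB}
For $m\ge2$ there is an injective holomorphic map $\varphi:\C^m\to\C^m$ such that $\varphi(\C^m)\cap(-\varphi(\C^m))=\emptyset$.
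\end{lemma}

\begin{proof}
It suffices to treat $m=2$ and then take the product with the identity of $\C^{m-2}$. The odd automorphism
\[
 g(z_1,z_2)=\tfrac12\bigl(z_2,\ z_1+3\sin(\pi z_2/4)\bigr)
\]
of $\C^2$ fixes $z_*=(1,2)$, and its derivative there is $L(z_1,z_2)=\frac12(z_2,z_1)$. The set of points whose orbits tend to $z_*$ is disjoint from its negative, where orbits tend to $-z_*$. We show that this set is biholomorphic to $\C^2$.

Put $G(z)=g(z_*+z)-z_*$. On a small ball $U$ about $0$ we have $|G(z)|\le\frac23|z|$ and $|G(z)-Lz|\le C|z|^2$. So the set in question is $z_*+B$, where $B=\bigcup_{j\ge0}G^{-j}(U)$. The maps $\psi_k=L^{-k}\circ G^k$ satisfy
\[
 |\psi_{k+1}(z)-\psi_k(z)|\le2^{k+1}C|G^k(z)|^2\le2C(8/9)^k|z|^2,\qquad z\in U.
\]
As $\psi_{k+j}=L^{-j}\circ\psi_k\circ G^j$, they converge uniformly on each $G^{-j}(U)$. The limit $\psi:B\to\C^2$ is holomorphic, with $\psi(0)=0$, $\psi'(0)=I$ and $\psi\circ G=L\circ\psi$.

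If $\psi(z)=\psi(z')$, then $\psi(G^kz)=\psi(G^kz')$ for all $k$. Since $\psi$ is injective near $0$, we get $G^kz=G^kz'$ for large $k$, and so $z=z'$. Moreover, $\psi(B)$ contains a neighborhood of $0$ and is invariant under $L^{-1}$, so $\psi(B)=\C^2$. Take $\varphi=z_*+\psi^{-1}$.
\end{proof}

\subsection{Adding one variable}
Fix $d\ge1$, let $q(x)=x^{2d+1}-1$, and consider the Riemann surface
\[
 X=\{(x,y)\in\C^2:\ y^2=q(x)\ne0\}.
\]
It is connected, since a small loop around a root of $q$ exchanges its two sheets. The function $x$ is a local coordinate at every point, and we integrate over $X$ using Lebesgue measure in this coordinate.

\begin{lemma}\label{lem:curve}
The square integrable holomorphic functions on $X$ are exactly the functions $a(x)/y$, where $a$ is a polynomial of degree less than $d$.
\end{lemma}

\begin{proof}
Split $c\in\OO(X)$ into its even and odd parts in $y$. This gives $c=b(x)+a(x)/y$, with $a$ and $b$ holomorphic off the roots of $q$, and
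\[
 \int_X|c|^2\,dV=2\int_\C\Bigl(|b|^2+\frac{|a|^2}{|q|}\Bigr)dV.
\]
If this is finite, then $a$ and $b$ are entire by Lemma~\ref{lem:rem}, and $b\in A^2(\C)=\{0\}$. The roots of $q$ are simple, so $1/|q|$ is locally integrable. Hence, for an entire function $a=\sum a_kx^k$, the function $|a|^2/|q|$ is integrable if and only if
\[
 \int_{|x|>2}|a|^2|x|^{-2d-1}\,dV=2\pi\sum_{k\ge0}|a_k|^2\int_2^\infty r^{2k-2d}\,dr
\]
is finite. This means that $a_k=0$ for all $k\ge d$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $D\subset\C^m$, $m\ge2$, be a pseudoconvex domain with $A^2(D)=\C f$, where $f$ has no zeros. For every $d\ge1$ there are a pseudoconvex domain $\widetilde D\subset\C^{m+1}$ and a function $\tilde f\in\OO(\widetilde D)$ without zeros such that $\tilde f,x\tilde f,\dots,x^{d-1}\tilde f$ is a basis of $A^2(\widetilde D)$. Here $x$ denotes the first coordinate.
\end{proposition}

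\begin{proof}
The hypotheses on $D$ are biholomorphically invariant, because pulling back and multiplying by the Jacobian determinant identifies Bergman spaces. By Lemma~\ref{lem:FB} we may therefore assume that $D\cap(-D)=\emptyset$. Define
\[
 T:X\times D\to\C^{m+1},\qquad T(x,y,Z)=(x,yZ).
\]
Two distinct points with the same image would have the form $(x,y,Z)$ and $(x,-y,-Z)$, which is impossible. In the local coordinates $(x,Z)$, the Jacobian determinant of $T$ is $y^m\ne0$. So $T$ is a biholomorphism onto a domain $\widetilde D$. If $\rho$ is a continuous plurisubharmonic exhaustion function of $D$, then $|x|^2+|y|^{-2}+\rho(Z)$ is one of $X\times D$. Hence $\widetilde D$ is pseudoconvex.

The map $u\mapsto F=y^m\,(u\circ T)$ identifies $A^2(\widetilde D)$ with the space of square integrable holomorphic functions on $X\times D$. For such an $F$, Fubini's theorem gives $F(\xi,\cdot)\in A^2(D)=\C f$ for almost every $\xi\in X$. By continuity, $F(\xi,Z)/f(Z)$ is independent of $Z$ for every $\xi$. Thus $F=c(\xi)f(Z)$ with $c\in\OO(X)$. Such a product is square integrable if and only if $c$ is. By Lemma~\ref{lem:curve}, the functions $F$ that occur are exactly $a(x)f(Z)/y$ with $\deg a<d$. The proposition follows, with $\tilde f$ defined by $\tilde f\circ T=y^{-m-1}f(Z)$.
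\end{proof}

\subsection{Proof of Theorem~\ref{thm:n}}
Start from the domain of Theorem~\ref{thm:two} and apply Proposition~\ref{prop:step} with $d=1$ a total of $n-3$ times. This gives a pseudoconvex domain in $\C^{n-1}$ whose Bergman space is spanned by one function without zeros. One more application, with the prescribed value of $d$, gives $\Omega_{n,d}$. \qed

\end{document}
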